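\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\huge\textbf{Unsplittable Transshipments\\ via Forced Routes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Debgupta, Morell, and Skutella (2026) proved that any transshipment~$x$ can be rounded in polynomial time to a transshipment~$y$ that uses at most one path per source--sink pair and satisfies $y_a<x_a+d_{\max}$ on every arc~$a$, where~$d_{\max}$ is the largest demand. Their proof extends the algorithm of Dinitz, Garg, and Goemans (1999) and depends on its analysis. We give a short proof that uses nothing beyond flow conservation. Paths are grown backward from the sinks, and a path is extended only if it is the sole way into its sink or the sole way out of its first vertex. If there is no such path, a greedy walk finds a cycle along which flow can be cancelled. The algorithm runs in time~$O(|V|\,|A|)$. It also yields confluence, the bound on the number of paths, and the arc-wise lower bounds of the original paper.
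\end{abstract}

\section{Introduction}
\label{sec:introduction}

Classical network flow algorithms are free to spread a shipment over many paths; see Ahuja, Magnanti, and Orlin~\cite{AMO}. Once each shipment has to stay on one path, even deciding feasibility is \textsf{NP}-hard. A standard response is to compute a fractional flow first and then round it, accepting a small overload on the arcs. This paper concerns such a rounding theorem for networks with several sources and sinks.

\paragraph{Unsplittable transshipments.}
Let $D=(V,A)$ be a digraph with $n$ vertices and $m$ arcs, parallel arcs allowed, and let $b\colon V\to\mathbb{R}$ be a nonzero function whose values sum to zero. The \emph{sources} are the vertices in $S^+\coloneqq\{v: b(v)>0\}$, and the \emph{sinks} are those in $S^-\coloneqq\{v: b(v)<0\}$. Sink~$t$ has \emph{demand} $d_t\coloneqq-b(t)$, and $d_{\max}\coloneqq\max_{t\in S^-}d_t$. We call $x\in\mathbb{R}^A_{\geq0}$ a \emph{$b$-transshipment} if outflow minus inflow equals~$b(v)$ at each vertex~$v$. It is \emph{unsplittable} if it is given as a sum of flows on source--sink paths, no two of which have both the same source and the same sink.

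Debgupta, Morell, and Skutella~\cite{DMS} introduced this notion. Their main theorem~\cite[Theorem~3]{DMS} states that from any $b$-transshipment~$x$ one can compute, in polynomial time, an unsplittable $b$-transshipment~$y$ with
\begin{equation}\label{eq:goal}
y_a<x_a+d_{\max}\qquad\text{for all }a\in A.
\end{equation}

\paragraph{Single source unsplittable flows.}
The case $|S^+|=1$ goes back to Kleinberg~\cite{Kleinberg}. Here~\eqref{eq:goal} is the theorem of Dinitz, Garg, and Goemans~\cite{DGG}, who also show that the additive term cannot be improved. Morell and Skutella~\cite{MS} found a one-page existence proof for this case, based on repeatedly rerouting an unsplittable flow. We know of no polynomial bound on the number of its rerouting steps, and of no extension to several sources with prescribed supplies. To our knowledge, the only earlier proof of the general theorem is the one in~\cite{DMS}, which we review in Section~\ref{sec:review}.

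\paragraph{Contribution and outline.}
We give a new proof of the full theorem, including the strict inequality and the polynomial running time. It is self-contained. In particular, it does not assume the single source theorem, but proves it along the way.

Our algorithm keeps the flow that has been assigned to a sink apart from the flow that is still unassigned, and it never increases the latter. Assigned flow may be shifted freely among the paths of one sink, because that sink cannot put more than~$d_{\max}$ on any arc. A single rule for when a path may grow then does three jobs. It ensures that every sink that claims an arc, except possibly the last, uses exactly the amount it claims. It ensures that no source--sink pair receives two paths. And when it applies to no path, it guarantees a cycle on which we can make progress.

Several ingredients come from earlier work. Working backward from the sinks, augmenting along cycles, and charging the overload of an arc to the last sink that uses it are ideas of~\cite{DGG}. Dividing a demand among different sources in order to keep the supplies fixed is the idea of~\cite{DMS}. Cycles whose backward arcs all enter sinks are the \emph{sawtooth cycles} of Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta~\cite{CKLRSV}, who alternate them with contractions of vertices into sinks in order to compute confluent flows. Our extension step is the standard operation of splitting off two consecutive arcs. What we add is the rule for choosing among these operations and the resulting analysis.

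Section~\ref{sec:review} serves only for comparison. The complete proof is in Sections~\ref{sec:description} and~\ref{sec:analysis}. Section~\ref{sec:further} recovers further results of~\cite{DMS} from the same algorithm, and Section~\ref{sec:conclusion} closes with open problems.

\section{A short review of the Modified DGG Algorithm}
\label{sec:review}

The algorithm of~\cite{DGG} treats each sink as a token that walks back to the source, using up flow on the arcs it crosses. Between moves, flow is shifted around cycles. It may rise only on \emph{singular} arcs, from whose head no vertex of out-degree two or more can be reached. The difficulty is that an arc whose flow has risen must not be crossed by several further tokens. A token may therefore cross a singular arc only if its demand equals the flow on that arc, and augmentations must stop when such an equality arises. As a result, a token may have to wait at an arc that carries more than enough flow for it. An invariant on these \emph{irregular} tokens~\cite[Lemma~3.2]{DGG} shows that the process does not stall.

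The Modified DGG Algorithm of~\cite{DMS} adds a super-source and admits only cycles that avoid it. When the search for such a cycle fails, it identifies a \emph{singular digraph}, splits tokens into sub-sinks, and routes all but one of them inside that digraph. The analysis relies on the lemma from~\cite{DGG} for the cycle iterations and re-establishes the invariant for the new iterations. A separate confluence argument shows that the result is unsplittable.

The algorithm below has no super-source, singular arcs, irregular tokens, or singular digraphs. It raises flow only on paths that already belong to one sink. No other sink can enter such a path, so augmentations can always proceed until some value drops to zero.

\section{The Forced Route Algorithm for unsplittable transshipments}
\label{sec:algorithm}

We first cancel flow on directed cycles and delete all arcs without flow. This only lowers~$x$, and the deleted arcs will satisfy~\eqref{eq:goal} with $y_a=0$. Hence we may assume that $D$ is acyclic and that $x_a>0$ for all $a\in A$.

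\subsection{Description of the algorithm}
\label{sec:description}

We maintain a digraph~$H$ whose vertex set consists of~$V$ and one new vertex~$\bar t$ for each sink~$t$. Every arc~$e$ of~$H$ has a positive \emph{value}~$z_e$ and is deleted as soon as this value drops to zero. There are two kinds of arcs.
\begin{itemize}\itemsep0ex
\item A \emph{plain arc} is an arc of~$D$.
\item A \emph{route of sink~$t$} is a directed $v$--$t$ path in~$D$, for some $v\in V$. It appears in~$H$ as a single arc from~$v$ to~$\bar t$.
\end{itemize}
Initially, $H$ contains each $a\in A$ as a plain arc of value~$x_a$, and each sink~$t$ has one route, the trivial path at~$t$, of value~$d_t$. Since no arc leaves a vertex~$\bar t$, the digraph~$H$ is always acyclic.

\paragraph{Forced routes and sawtooth cycles.}
A route from~$v$ to~$\bar t$ is \emph{forced} if it is the only arc of~$H$ entering~$\bar t$ or the only arc of~$H$ leaving~$v$.

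A \emph{sawtooth cycle} is a cycle in the undirected multigraph underlying~$H$, traversed in such a way that every backward arc is a route. Forward arcs may be of either kind. As $H$ is acyclic, every sawtooth cycle has both forward and backward arcs.

Algorithm~\ref{alg:main} performs one of three steps in each iteration, and all choices in it are arbitrary. We write~$aP$ for the arc~$a$ followed by the path~$P$. This is again a path, because $D$ is acyclic.

\begin{algorithm}[ht]
\caption{Forced Route Algorithm\label{alg:main}}
\begin{algorithmic}[1]
\While{$H$ has an arc}
  \If{there is a forced route~$P$, say from~$v$ to~$\bar t$,}
    \If{some plain arc~$a$ of~$H$ enters~$v$} \Comment{\textbf{Extension}}
      \State decrease $z_a$ and $z_P$ by $\varepsilon\coloneqq\min\{z_a,z_P\}$
      \State add $aP$ as a new route of~$t$ with value~$\varepsilon$
    \Else \Comment{\textbf{Output}}
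      \State output~$P$ with flow value~$z_P$ and delete it from~$H$
    \EndIf
  \Else \Comment{\textbf{Augmentation}}
    \State find a sawtooth cycle and let $\delta$ be the least value of its forward arcs
    \State decrease $z$ by~$\delta$ on its forward arcs and increase $z$ by~$\delta$ on its backward arcs
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}
\label{sec:analysis}

The following two invariants express flow conservation.
\begin{enumerate}[(i)]\itemsep0ex
\item\label{inv:balance}
In $H$ together with the routes output so far, every $v\in V$ has net outflow $\max\{b(v),0\}$, and every~$\bar t$ has inflow~$d_t$.
\item\label{inv:outflow}
In $H$ alone, the outflow of every $v\in V$ is at least its inflow.
\end{enumerate}
Both hold initially. Extensions and augmentations do not change the net outflow of any vertex. An output step does not affect~\ref{inv:balance}, and it lowers the outflow in~$H$ only at a vertex without inflow.

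We first check that the augmentation step can be carried out.

\begin{lemma}\label{lem:cycle}
If $H$ has an arc but no forced route, then it has a sawtooth cycle.
\end{lemma}

\begin{proof}
Traverse any arc forward, and continue the walk as follows.
\begin{itemize}\itemsep0ex
\item After reaching $v\in V$ along a forward arc, take an outgoing arc of~$v$. One exists by~\ref{inv:outflow}.
\item After reaching~$\bar t$ along a route, go backward along another route of~$t$. One exists because the first route is not forced.
\item After reaching $v\in V$ backward along a route, take another outgoing arc of~$v$. One exists because that route is not forced.
\end{itemize}
No arc is used twice in a row, so the first repeated vertex closes a cycle, possibly of two parallel arcs. Only routes are traversed backward.
\end{proof}

The next lemma is the reason for extending only forced routes.

\begin{lemma}\label{lem:survive}
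Suppose that a route~$P$ of~$t$ is extended by~$a$, and that $a$ is not deleted in this step. Then $aP$ is the only route of~$t$ right after the step, and all later routes of~$t$ end with~$aP$.
\end{lemma}

\begin{proof}
Before the step we have $z_a>z_P$. By~\ref{inv:outflow}, $P$ is then not the only arc leaving its first vertex. Being forced, it is the only route of~$t$, and the step replaces it with~$aP$. New routes of~$t$ arise only by prepending arcs to existing ones.
\end{proof}

\begin{lemma}\label{lem:unsplittable}
The algorithm stops after at most $2m+n|S^-|$ iterations, and its output is an unsplittable $b$-transshipment.
\end{lemma}

\begin{proof}
An extension deletes~$a$ or~$P$, so it does not increase the number of arcs of~$H$. The other two steps decrease this number, so they occur at most $m+|S^-|$ times in total. At most~$m$ extensions delete their plain arc. By Lemma~\ref{lem:survive}, the remaining extensions for any one sink create longer and longer paths, so there are at most $n-1$ of them per sink.

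At the end $H$ has no arcs. By~\ref{inv:balance}, the output paths start at sources and meet all supplies and demands exactly. When a route from~$v$ to~$\bar t$ is output, it is forced and no arc enters~$v$. Hence $v$ or~$\bar t$ becomes isolated in~$H$. No step adds an arc at an isolated vertex, so no second $v$--$t$ path is output.
\end{proof}

It remains to bound the flow on each arc.

\begin{theorem}\label{thm:main}
For every $b$-transshipment~$x$, the Forced Route Algorithm computes in polynomial time an unsplittable $b$-transshipment~$y$ with $y_a<x_a+d_{\max}$ for all $a\in A$.
\end{theorem}

\begin{proof}
Each iteration takes polynomial time, so by Lemma~\ref{lem:unsplittable} only the inequality is left to prove. Fix an arc~$a$. If no extension uses~$a$, then $y_a=0$. Otherwise, list the extensions that use~$a$ in order of time, and let $t_1,\dots,t_q$ be their sinks and $\varepsilon_1,\dots,\varepsilon_q>0$ their amounts. No other sink ever has a route containing~$a$.

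For $i<q$, the arc~$a$ is not deleted in the $i$th of these extensions. By Lemma~\ref{lem:survive}, sink~$t_i$ is then left with a single route, of value~$\varepsilon_i$, and this route and all later routes of~$t_i$ contain~$a$. None of them can be extended by~$a$ again, so $t_1,\dots,t_q$ are distinct. Thus the paths of~$t_i$ output before that extension avoid~$a$. Those output after it contain~$a$, and by~\ref{inv:balance} their values sum to~$\varepsilon_i$. Writing~$\eta$ for the flow that~$t_q$ receives through~$a$, we obtain
\begin{equation}\label{eq:load}
y_a=\varepsilon_1+\dots+\varepsilon_{q-1}+\eta,\qquad\text{where } 0\leq\eta\leq d_{t_q}.
\end{equation}
Plain arcs are never backward arcs of a sawtooth cycle, so $z_a$ never increases. Therefore $\varepsilon_1+\dots+\varepsilon_q\leq x_a$, and
\[
y_a\;\leq\; x_a-\varepsilon_q+d_{t_q}\;<\;x_a+d_{\max}.\qedhere
\]
\end{proof}

As in~\cite{DMS}, the theorem gives a congestion bound and has a mirror image.

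\begin{corollary}
If $x$ respects arc capacities~$c$ with $c_a\geq d_{\max}$ for all $a\in A$, then $y_a<2c_a$ for all $a\in A$.
\end{corollary}

\begin{remark}
Reversing all arcs and negating~$b$ exchanges sources and sinks. In Theorem~\ref{thm:main}, we may therefore replace~$d_{\max}$ by the largest supply if that is smaller.
\end{remark}

\subsection{Further observations}
\label{sec:further}

\paragraph{Arc-wise lower bounds.}
Rohwedder and Svensson noticed that augmenting in the opposite direction makes the algorithm of~\cite{DGG} respect lower bounds, as reported in~\cite{DMS}. Their modification also works here and gives~\cite[Theorem~6]{DMS}. In this variant, an augmentation lowers the backward arcs and raises the forward arcs by the least value of a backward arc.

\begin{theorem}\label{thm:lower}
If $D$ is acyclic, this variant computes in polynomial time an unsplittable $b$-transshipment~$y$ with $y_a>x_a-d_{\max}$ for all $a\in A$.
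\end{theorem}

\begin{proof}
The direction of augmentation played no role in the invariants, in Lemmas~\ref{lem:cycle}--\ref{lem:unsplittable}, or in~\eqref{eq:load}. Let $x_a>0$. The value~$z_a$ now decreases only in extensions, and it eventually reaches zero. Hence $q\geq1$ and $\varepsilon_1+\dots+\varepsilon_q\geq x_a$, so~\eqref{eq:load} gives $y_a\geq x_a-\varepsilon_q+\eta$. If $\varepsilon_q<d_{t_q}$, we are done. Otherwise, the route created by the last extension carries the entire demand of~$t_q$. All paths output for~$t_q$ then end with this route, so $\eta=\varepsilon_q$ and $y_a\geq x_a$.
\end{proof}

\paragraph{Number of paths and confluence.}
Our solutions also have the two structural properties established in~\cite[Theorem~7 and Lemma~2]{DMS}.

\begin{theorem}\label{thm:structure}
The output of the Forced Route Algorithm has the following properties.
\begin{enumerate}[(a)]\itemsep0ex
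\item The source--sink pairs that receive a path form a forest on $S^+\cup S^-$. In particular, there are at most $|S^+|+|S^-|-1$ paths.
\item If two paths to the same sink visit a common vertex, then they agree from that vertex on.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that some of the pairs form a cycle, and consider the one that is output first. Its source and its sink both occur in later output steps. But one of the two corresponding vertices of~$H$ has become permanently isolated, as shown in the proof of Lemma~\ref{lem:unsplittable}.

(b) Fix $v\in V$ and a sink~$t$, and let~$P$ be the first route from~$v$ to~$\bar t$ that is ever forced. At that moment it is the only route from~$v$ to~$\bar t$. We claim that no such route is created afterwards. If $P$ is the only arc entering~$\bar t$, then all routes of~$t$ created later properly extend~$P$, so they do not start at~$v$. If $P$ is the only arc leaving~$v$, then no plain arc leaves~$v$, and such an arc would be needed to create a route starting at~$v$. This proves the claim.

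Now let an output path to~$t$ visit~$v$. Its final segment from~$v$ was once a route that was extended or output. This route was forced, so it equals~$P$.
\end{proof}

\paragraph{Running time.}
The initial cycle cancelling takes time~$O(mn)$ by flow decomposition~\cite{AMO}. Store~$H$ in doubly linked adjacency lists, and store each route as its first arc with a pointer to the remaining path. Keep a list of the vertices~$\bar t$ of in-degree one and of the vertices~$v$ whose only outgoing arc is a route. This list provides a forced route whenever there is one, and it can be updated in constant time per inserted or deleted arc.

Each of the at most $m+n|S^-|$ extensions then takes constant time. Each of the at most $m+|S^-|$ other steps takes time~$O(n)$, using the walk from Lemma~\ref{lem:cycle}. Every sink has an incoming arc, so $|S^-|\leq m$ and the total time is~$O(mn)$. Flow values are only added, subtracted, and compared, and those in~$H$ never exceed the total demand. The algorithm is thus strongly polynomial, and $y$ is integral whenever $x$ is.

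\section{Conclusion and open problems}
\label{sec:conclusion}

The rounding theorem for unsplittable transshipments follows from flow conservation and the rule that only forced routes are extended. The same argument covers the theorem of Dinitz, Garg, and Goemans, and the presence of several sources requires no additional step.

Theorems~\ref{thm:main} and~\ref{thm:lower} augment in opposite directions, and their conclusions cannot be achieved together. Such a two-sided bound was conjectured in~\cite{DMS}, but B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT} have since disproved it, already for a single source. As far as we know, it is open whether $|y_a-x_a|=O(d_{\max})$ can be guaranteed on all acyclic digraphs. For planar acyclic digraphs with one source, Traub, Vargas Koch, and Zenklusen~\cite{TVZ} achieve $|y_a-x_a|\leq d_{\max}$.

We have not addressed the results of~\cite{DMS} on routing in rounds and on the maximum routable demand. It would be interesting to see whether forced routes help with the case left open there, in which $d_{\max}$ equals the smallest capacity.

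\end{document}
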